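\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Toric degenerations of Grassmannians\\ from fractional colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach a fractional chromatic number to every pointed coherent $k\times n$ matching field. If the matching field gives a normal toric degeneration of $\Gr(k,n)$, then this number is less than $n$. Our main theorem is the converse for separable matching fields of size $3\times n$, which are indexed by binary trees labelled with permutations. On this class a linear program of size $O(n)$ decides whether the Pl\"ucker forms are a Khovanskii basis with normal initial algebra. As an application, the maximal minors of a $3\times n$ matrix are a Khovanskii basis for every monomial order that compares the columns one at a time.
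\end{abstract}

\section{Introduction}

In this paper we give an exact numerical criterion for the members of a large class of matching fields to produce normal toric degenerations of $\Gr(3,n)$. A coherent matching field $\Lambda$ records the leading terms of the Pl\"ucker forms for some monomial order \cite{SZ}. We call $\Lambda$ \emph{toric} if the Pl\"ucker forms are a Khovanskii (or SAGBI) basis for this order. We call it \emph{normal toric} if in addition their leading terms generate a normal algebra.

Not every coherent matching field is toric \cite{SS}. Mohammadi and Shaw \cite{MS} showed that a toric $3\times n$ matching field is non-hexagonal, and that the converse holds when the matching field ideal is quadratically generated. This hypothesis is hard to verify and can fail. We replace it by a question about colouring a single matrix.

A \emph{pointed} coherent $k\times n$ matching field amounts to a choice, by a monomial order, of leading terms for the minors of all sizes of a generic $k\times(n-k)$ matrix. Colour the entries of this matrix so that each colour class is the leading term of a minor. Let $\chi(\Lambda)$ be the least number of colours needed, and let $\chi^*(\Lambda)$ be its fractional relaxation, see Definition \ref{def:chi}. We start with a necessary condition that holds for all Grassmannians.

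\begin{Theorem}\label{thm:necessary}
Let $\Lambda$ be a pointed coherent $k\times n$ matching field. If $\Lambda$ is normal toric, then $\chi^*(\Lambda)<n$. If $\chi^*(\Lambda)=\chi(\Lambda)=n$, then $\Lambda$ is not toric.
\end{Theorem}

The hexagonal example of \cite{MS} is an instance of the second statement. For the converse we introduce \emph{separable} matching fields, see Definition \ref{def:separable}. They are built recursively by placing two tropical line arrangements far apart in a general direction. There are six choices of direction at each step, and all of them are allowed. Our main theorem is the following, where $\Pi_\Lambda$ is the matching field polytope.

\begin{Theorem}\label{thm:main}
For a separable pointed matching field $\Lambda$ of size $3\times n$ the following are equivalent.
\begin{enumerate}
\item[(a)] The matching field $\Lambda$ is normal toric.
\item[(b)] The Ehrhart polynomial of $\Pi_\Lambda$ is the Hilbert polynomial of $\Gr(3,n)$.
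\item[(c)] The polytope $n\Pi_\Lambda$ has an interior lattice point.
\item[(d)] $\chi^*(\Lambda)<n$.
\end{enumerate}
These conditions are decided by a linear program with $O(n)$ variables and constraints.
\end{Theorem}

Thus one fractional colouring certifies, in all degrees at once, that the polytope has the integer decomposition property and that every binomial relation lifts to the Pl\"ucker ideal. Both outcomes of the test occur.

The maximal minors of a $3\times n$ matrix fail to be a Khovanskii basis for some lexicographic and some reverse lexicographic orders \cite{SS,BC}. The method behind Theorem \ref{thm:main} gives a natural class of orders for which they never fail. A \emph{column order} compares two monomials by their factors in the last column, then by their factors in the previous column, and so on. It may use a different monomial order in each column.

\begin{Theorem}\label{thm:column}
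For every column order on a generic $3\times m$ matrix, the maximal minors are a Khovanskii basis of the Pl\"ucker algebra of $\Gr(3,m)$, and the initial algebra is normal. The same holds for the Pl\"ucker forms of the flag variety $\mathrm{Fl}(1,2,3;m)$. The associated pointed matching field of size $3\times(m+3)$ is normal toric.
\end{Theorem}

\begin{Corollary}\label{cor:count}
For $n\geq6$, column orders give at least $\frac12 4^{n-5}$ pairwise non-isomorphic normal toric matching fields of size $3\times n$.
\end{Corollary}

We do not classify all toric matching fields. The non-separable and non-pointed cases remain open, and so does the case of non-normal initial algebras. See Remark \ref{rem:open} for a conjecture.

We now turn to related work. Earlier positive results concern particular families. Block diagonal matching fields and their variants are treated in \cite{MS,CM,HO,HK}. Other families are reached by combinatorial mutations in \cite{CHM,CMZ,Kow}, and by pipe dreams in \cite{Mak}. Iterated birational sequences \cite{Bos,TH} are another way to build degenerations one column at a time. Individual matching fields have been tested by computing a volume \cite{Cla} or a Hilbert series \cite{BC}, and Bruns and Conca report a toric example of size $3\times9$ that is not normal. The first half of Theorem \ref{thm:necessary} is an instance of the standard link between the Gorenstein property and Hilbert series \cite{Sta}. Graph colourings were applied to initial ideals of determinantal ideals by Sturmfels and Sullivant \cite{StSu}. Our rounding argument was suggested by Frobenius splitting \cite{MR}, although it is elementary and works over any field.

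The paper is organized as follows. Section \ref{sec:prelim} introduces pointed matching fields and their tableaux, and Section \ref{sec:necessary} contains the proof of Theorem \ref{thm:necessary}. In Section \ref{sec:separable} we define separable matching fields and describe one step of the recursion by eighteen inequalities. Section \ref{sec:rounding} shows how to round fractional tableaux. In the last section we prove Theorems \ref{thm:main} and \ref{thm:column} and discuss examples.

\section{Preliminaries}\label{sec:prelim}

Fix a field $\K$ and write $[m]=\{1,\dots,m\}$. Let $X=(x_{rj})$ be a $k\times m$ matrix of indeterminates, and put $n=k+m$. The pairs $(r,j)$ are called \emph{cells}, and $\one$ is the $k\times m$ matrix of ones.

A monomial order on $\K[X]$ selects a term in each maximal minor of the $k\times n$ matrix $(X\mid \mathrm{Id})$. This defines a coherent matching field $\Lambda$ in which column $m+r$ is always matched to row $r$. Such matching fields are called \emph{pointed} \cite{SZ}, and up to relabelling every pointed coherent matching field arises in this way.

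\begin{Definition}
A \emph{matching} is the set of cells in the leading monomial of a minor of $X$ of any size. A \emph{tableau} $T$ is a finite multiset of nonempty matchings. A \emph{fractional tableau} is a formal nonnegative real combination of nonempty matchings. The \emph{content} of either is the corresponding sum of indicator matrices in $\mathbb{R}^{k\times m}$, and the \emph{row content} is the vector of row sums of the content.
\end{Definition}

A subset of a matching is a matching, since otherwise we could replace it and obtain a larger term of the same minor. We write $[T]$ for the product of the minors belonging to the matchings of $T$, with the sign chosen to make it monic. If $T$ has content $\alpha$, then the leading monomial of $[T]$ is $x^\alpha$.

Forgetting the last $k$ columns identifies the matching field polytope $\Pi_\Lambda$ of \cite{MS} with the convex hull of all matchings in $\mathbb{R}^{k\times m}$, including the empty one. This polytope contains $0$ and the unit vectors. So the algebra generated by the leading terms of the Pl\"ucker forms is normal if and only if, for all $d$, every lattice point of $d\Pi_\Lambda$ is the content of a tableau with at most $d$ matchings.

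The degree $d$ part of the Pl\"ucker algebra is isomorphic to the span of the products $[T]$ with at most $d$ matchings. The matching field is toric if and only if, for every $d$, the dimension of this space equals the number of contents of such tableaux, see \cite[Chapter 11]{Stu}. In particular, being toric depends only on $\Lambda$. Induction on the leading monomial gives the usual criterion.

\begin{Lemma}\label{lem:criterion}
Suppose that, for all $d$ and all tableaux $T,T'$ of the same content with at most $d$ matchings, $[T]-[T']$ is a linear combination of products $[U]$ with at most $d$ matchings and with leading monomial smaller than that of $[T]$. Then $\Lambda$ is toric.
\end{Lemma}

\begin{Definition}\label{def:chi}
The \emph{chromatic number} $\chi(\Lambda)$ is the least number of matchings in a tableau of content $\one$. The \emph{fractional chromatic number} $\chi^*(\Lambda)$ is the least total weight of a fractional tableau of content $\one$.
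\end{Definition}

Since subsets of matchings are matchings, $\chi^*(\Lambda)<n$ holds if and only if $\one$ lies in the interior of $n\Pi_\Lambda$.

\section{Chromatic numbers and toric degenerations}\label{sec:necessary}

Two examples illustrate Theorem \ref{thm:necessary} and its limits.

\begin{Example}[The hexagon]\label{ex:hexagon}
Select the terms of largest weight for the matrix
\[
\begin{bmatrix}10&0&1\\1&10&0\\0&1&10\end{bmatrix}.
\]
No matching contains two of the six off-diagonal cells. The matchings $x_{11}x_{23}$, $x_{22}x_{31}$ and $x_{33}x_{12}$, together with three singletons, cover all cells. So $\chi^*=\chi=6=n$. Up to relabelling, this is the hexagonal matching field in \cite[Section 3]{MS}.
\end{Example}

\begin{Example}\label{ex:four}
Append a zero column to the matrix in Example \ref{ex:hexagon}. The three singletons extend to the matchings $x_{14}x_{32}$, $x_{24}x_{13}$ and $x_{34}x_{21}$. So $\chi=6<7=n$. This matching field is not toric, because it restricts to the hexagonal one. Hence the separability hypothesis in Theorem \ref{thm:main} cannot simply be dropped.
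\end{Example}

\begin{Lemma}\label{lem:easy}
The implications $(a)\Rightarrow(b)\Rightarrow(c)\Rightarrow(d)$ of Theorem \ref{thm:main} hold for every pointed coherent $k\times n$ matching field.
\end{Lemma}

\begin{proof}
The first implication follows from Section \ref{sec:prelim}. The canonical bundle of $\Gr(k,n)$ is $\mathcal{O}(-n)$, so the Hilbert polynomial takes the value $(-1)^{km}$ at $-n$. By Ehrhart reciprocity, (b) implies (c). An interior lattice point of $n\Pi_\Lambda$ has all entries at least $1$, and it is the content of a fractional tableau of weight less than $n$. Deleting cells gives (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
The first statement is contained in Lemma \ref{lem:easy}. For the second, let $S\subset\mathbb{Z}^{k\times m}\times\mathbb{Z}$ be the semigroup generated by the pairs $(\sigma,1)$, where $\sigma$ is a possibly empty matching. For a facet $F$ of its cone, put $S_F=S-(S\cap F)$. By the Ishida complex \cite[Theorem 13.24]{CCA}, the top local cohomology of $\K[S]$ has a basis indexed by the lattice points that lie in no $S_F$.

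Suppose that $\Lambda$ is toric. Then $\operatorname{Proj}\K[S]$ is a flat limit of $\Gr(k,n)$, so $H^{km}(\mathcal{O}(-n))\neq0$ on it by semicontinuity. Hence some point $-(\gamma,n)$ lies in no $S_F$. The coordinate facets show that $\gamma\geq\one$.

If $\chi^*=\chi=n$, then $(\one,n)$ is a sum of generators of $S$ and lies on a facet $F$. These generators lie on $F$ as well. Each cell $e$ belongs to one of them, say to $\sigma$, so
\[
(-e,0)=(\sigma\setminus e,1)-(\sigma,1)\in S_F.
\]
Also $-(\one,n)\in S_F$. Therefore $-(\gamma,n)\in S_F$, a contradiction.
\end{proof}

\section{Separable matching fields}\label{sec:separable}

From now on $k=3$. Consider a rooted binary tree with leaf set $[m]$, and identify each node with the set of leaves below it. Each internal node $N=L\sqcup R$ has a first child $L$ and a second child $R$, and it is labelled by an ordering of the three rows.

\begin{Definition}\label{def:separable}
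A pointed matching field is \emph{separable} if there is such a labelled tree with the following property. In every matching and at every internal node $N=L\sqcup R$, the rows matched into $L$ precede the rows matched into $R$ in the ordering of $N$.
\end{Definition}

\begin{Example}\label{ex:caterpillar}
If all labels are $(1,2,3)$, then the matchings are the diagonals of the minors. A column order corresponds to the tree with nodes $[j]=[j-1]\sqcup\{j\}$, where the label of $[j]$ lists the variables of column $j$ in increasing order.
\end{Example}

Whenever we work at one node, we rename the rows so that its label is $(1,2,3)$. We write $X_N$ for the submatrix with columns $N$. The row contents in $L$ and in $R$ are denoted by $a=(a_1,a_2,a_3)$ and $b=(b_1,b_2,b_3)$.

Every labelled tree determines a unique separable matching field. It is induced by the following monomial order, which we use throughout. First compare row contents in any fixed monomial order. Among monomials in $X_N$ of equal row content, the larger is the one for which $(b_1,b_2)$ is lexicographically smaller. Ties are broken recursively by the factors in $X_L$, and then by the factors in $X_R$.

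All polynomials below are homogeneous in each row. For $f\in\K[X_N]$, let $f^\tp$ be the sum of the terms of $f$ with the smallest $(b_1,b_2)$. If $f$ is a minor, then $f^\tp$ is, up to sign, a minor of $X_L$ times a minor of $X_R$. So a matching in $L$ and a matching in $R$ together form a matching precisely when the rows of the first precede those of the second.

\subsection{Profiles}

The number of matchings in a tableau does not carry enough information for an induction over the tree. We keep track of five numbers.

\begin{Definition}
The \emph{profile} of a tableau is $\phi=(\phi_{12},\phi_{13},\phi_{23},\phi_+,\phi_-)$. Here $\phi_{rr'}$ counts the matchings that meet row $r$ or row $r'$, the entry $\phi_+$ counts all matchings, and $\phi_-$ is the sum of $\min(|\sigma|,2)$ over all matchings $\sigma$. We extend $\phi$ linearly to fractional tableaux. A \emph{bound} is an integer vector $B$, with the same five indices, such that
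\begin{equation}\label{eq:relation}
B_{12}+B_{13}+B_{23}=B_++B_-.
\end{equation}
\end{Definition}

Every profile satisfies \eqref{eq:relation}. Fix a node $N=L\sqcup R$ and row contents $a,b$. Given $B$ satisfying \eqref{eq:relation}, put
\begin{align*}
\beta&=(b_1,b_1,b_2,b_1,b_1+b_2),&\kappa&=B_{12}+B_{23}-B_+-a_2-b_2,\\
\beta'&=(a_2,a_3,a_3,a_3,a_2+a_3),&\kappa'&=B_{12}+B_{23}-B_-.
\end{align*}
For $p,q\in\mathbb{R}^5$ put $\Delta=B-\beta-p$ and $\Delta'=B-\beta'-q$. We say that $(p,q)$ \emph{fits into} $B$ if
\begin{gather}
\Delta\geq0,\qquad\Delta'\geq0,\label{eq:one}\\
\min(\Delta_{23},\Delta_-)+\min(\Delta'_{12},\Delta'_-)\geq\kappa,\label{eq:two}\\
\min(\Delta_{12},\Delta_+)+\min(\Delta'_{23},\Delta'_+)\geq\kappa'.\label{eq:three}
\end{gather}
By \eqref{eq:relation}, condition \eqref{eq:two} is equivalent to the inequalities in lines 1--4 of Table \ref{tab:main}, and \eqref{eq:three} to those in lines 5--8. In particular, fitting is preserved when $B$ increases or when $p,q$ decrease.

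\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|l|l|c|c|}
\hline
&Inequality&Generators of $W$&$W_L$&$W_R$\\\hline\hline
1&$p_{23}+q_{12}\leq B_+$&$\frac{(\lambda,1,1)}{s}$&$V_{23}$&$V_{12}$\\
2&$p_-+b_1+q_{12}\leq B_{12}+B_{13}$&$\frac{(1,1,0)}{s},\ \frac{(1,0,1)}{s-\lambda}$&$V_-$&$V_{12}^1$\\
3&$p_{23}+a_3+q_-\leq B_{23}+B_{13}$&$\frac{(0,\tau,1)}{s},\ \frac{(\lambda\tau,0,1)}{s-\tau}$&$V_{23}^3$&$V_-$\\
4&$p_-+a_3+b_1+q_-\leq B_-+B_{13}$&$\frac{(\lambda,\tau,1)}{s},\ \frac{(\tau,0,1)}{s},\ \frac{(\lambda,0,1)}{s-\tau}$&$V_-^3$&$V_-^1$\\\hline
5&$p_{12}+a_3+b_1+q_{23}\leq B_-$&$\frac{(1,1,0)}{s},\ \frac{(0,\tau,1)}{s}$&$V_{12}^3$&$V_{23}^1$\\
6&$p_++a_3+b_1+q_{23}\leq B_{23}+B_{13}$&$\frac{(0,\tau,1)}{s},\ \frac{(\tau,0,1)}{s-\tau}$&$V_+^3$&$V_{23}^1$\\
7&$p_{12}+a_3+b_1+q_+\leq B_{12}+B_{13}$&$\frac{(\tau,\tau,0)}{s},\ \frac{(\tau,0,1)}{s-\lambda}$&$V_{12}^3$&$V_+^1$\\
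8&$p_++a_3+b_1+q_+\leq B_++B_{13}$&$\frac{(\lambda,\tau,1)}{s},\ \frac{(\tau,0,1)}{s-\tau}$&$V_+^3$&$V_+^1$\\\hline
\end{tabular}
\caption{The eight inequalities that involve both children. The last three columns are explained in the proof of Lemma \ref{lem:algebra}.}\label{tab:main}
\end{table}

The \emph{restriction} $T|_N$ is obtained by intersecting each matching of $T$ with the columns $N$ and discarding empty sets.

\begin{Lemma}\label{lem:restrict}
For a fractional tableau $T$ on $N$, the pair $(\phi(T|_L),\phi(T|_R))$ fits into $\phi(T)$.
\end{Lemma}

\begin{proof}
By linearity we may assume that $T$ is one matching. Its rows in $L$ precede its rows in $R$, which gives \eqref{eq:one}. We have $\kappa=0$ unless the row set is $\{1,3\}$, in which case $\kappa=1$. Then $\Delta_{23}=\Delta_-=1$ if row $3$ is matched into $R$, and $\Delta'_{12}=\Delta'_-=1$ otherwise. Similarly $\kappa'=0$ unless the row set is $\{2\}$. Then $\kappa'=1$, and either $\Delta_{12}=\Delta_+=1$ or $\Delta'_{23}=\Delta'_+=1$.
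\end{proof}

\subsection{Merging tableaux}

Let $T_L$ and $T_R$ be tableaux on $L$ and $R$. A tableau $T$ on $N$ is a \emph{merge} of $T_L$ and $T_R$ if $T|_L$ and $T|_R$ arise from $T_L$ and $T_R$ by breaking some matchings into pieces. Lemma \ref{lem:restrict} has the following converse.

\begin{Lemma}\label{lem:merge}
If $(\phi(T_L),\phi(T_R))$ fits into a bound $B$, then $T_L$ and $T_R$ have a merge $T$ with $\phi(T)\leq B$.
\end{Lemma}

\begin{proof}
Let $u,v,w,z$ be the numbers of matchings of $T_L$ with row sets $1$, $12$, $13$, $2$. Let $u',v',w',z'$ be the numbers of matchings of $T_R$ with row sets $3$, $23$, $13$, $2$. Starting from the union of the two tableaux, we have to lower the profile by at least $G=\phi(T_L)+\phi(T_R)-B$. The vector $G$ satisfies \eqref{eq:relation}, and the hypothesis reads
\begin{equation}\label{eq:G}
\begin{aligned}
G_{12}&\leq\min(u+w,\,v'+z'),&G_{12}+G_{13}&\leq u+v'+\min(v,u'),\\
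G_{23}&\leq\min(v+z,\,u'+w'),&G_{13}+G_{23}&\leq v+u'+\min(u,v'),\\
G_{13}&\leq\min(u+v,\,u'+v'),&G_\pm+G_{13}&\leq u+v+u'+v',\\
G_+&\leq\min(u+u',\,u+v+z,\,u'+v'+z'),\\
G_-&\leq\min(v+v',\,u+v+w,\,u'+v'+w').
\end{aligned}
\end{equation}
We use the moves below. Each move consumes one matching of $T_L$ and one of $T_R$, given by their row sets. The symbol $S|S'$ denotes a matching with rows $S$ in $L$ and rows $S'$ in $R$. The vector is the resulting decrease of the profile.
\[
\begin{array}{lll@{\qquad}lll}
\mathrm{A}:&1,23\to1|23&(1,1,0,1,1)&\mathrm{A}^*:&12,3\to12|3&(0,1,1,1,1)\\
\mathrm{B}:&1,2\to1|2&(1,0,0,1,0)&\mathrm{B}^*:&12,13\to12|3,\,1&(0,0,1,0,1)\\
\mathrm{C}:&1,3\to1|3&(0,1,0,1,0)&\mathrm{C}^*:&12,23\to12|3,\,2&(0,1,0,0,1)\\
\mathrm{D}:&2,3\to2|3&(0,0,1,1,0)&\mathrm{D}^*:&13,23\to1|23,\,3&(1,0,0,0,1)\\
\mathrm{E}:&13,2\to1|2,\,3&(1,-1,0,0,0)&\mathrm{E}^*:&2,13\to2|3,\,1&(0,-1,1,0,0)
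\end{array}
\]
The system \eqref{eq:G} and the list of moves have two formal symmetries. The first exchanges primed and unprimed letters, and the indices $12$ and $23$. The second exchanges $u\leftrightarrow v$, $w\leftrightarrow z$, $u'\leftrightarrow v'$, $w'\leftrightarrow z'$, the indices $12\leftrightarrow23$ and $+\leftrightarrow-$, and each move with its starred version.

The moves $\mathrm{A}$ and $\mathrm{A}^*$ lower both sides of each inequality in \eqref{eq:G} by the same amount. We apply them as long as possible, so we may assume that $uv'=vu'=0$. Up to the symmetries, two cases remain.

Case 1: Suppose that $u=v=0$. Apply $\mathrm{D}^*$ exactly $i=\min(w,v')$ times and $\mathrm{D}$ exactly $j=\min(z,u')$ times. We have $i\geq G_-$ and $j\geq G_+$. If $G_{12}>i$, then $i=v'$, and we can apply $\mathrm{E}$ exactly $G_{12}-i\leq\min(w-i,z')$ times. If $G_{23}>j$, then $j=u'$, and we can apply $\mathrm{E}^*$ exactly $G_{23}-j$ times.

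It remains to see that $\mathrm{E}$ and $\mathrm{E}^*$ were used at most $-G_{13}$ times in total. If at most one of them was used, this follows from $G_{13}\leq0$, $G_{12}+G_{13}\leq v'$ and $G_{13}+G_{23}\leq u'$. If both were used, the total is at most $G_{12}+G_{23}-G_+-G_-=-G_{13}$.

Case 2: Suppose that $v=v'=0$, so that $G_-\leq0$. If $G_{12}>u$, then $w>0$, $z'>u$, $G_{13}<0$, and
\[
G_{13}+G_{23}=G_++G_--G_{12}<u'.
\]
So the move $\mathrm{E}$ is available and preserves \eqref{eq:G}. Using this and the first symmetry, we may assume that $G_{12}\leq u$ and $G_{23}\leq u'$. Put
\[
l=\max\big(0,\ G_{13},\ \min(u-z',u'-z)\big).
\]
Each of the three candidates for $l$ is at most each of $u$, $u'$, $u-G_{12}$, $u'-G_{23}$ and $u+u'-G_+$. Apply $\mathrm{C}$ exactly $l$ times, $\mathrm{B}$ exactly $\min(u-l,z')\geq G_{12}$ times, and $\mathrm{D}$ exactly $\min(u'-l,z)\geq G_{23}$ times. The total number of these moves is
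\[
\min(u+u'-l,\ u+z,\ u'+z',\ z+z'+l).
\]
This is at least $G_+$, because $z+z'+l\geq\min(u+z,u'+z')$.
\end{proof}

\begin{Definition}
A \emph{splitting} of a bound $B$, for given row contents $a$ and $b$, is a pair of bounds
\begin{align*}
B^L&=B-\beta-\xi\,(0,0,1,0,1)-\eta\,(1,0,0,1,0),\\
B^R&=B-\beta'-\xi'(1,0,0,0,1)-\eta'(0,0,1,1,0),
\end{align*}
where $\xi,\xi',\eta,\eta'$ are nonnegative integers with $\xi+\xi'\geq\kappa$ and $\eta+\eta'\geq\kappa'$. A tableau $T$ on a node \emph{obeys} a bound $B$ if $\phi(T)\leq B$, except that at a leaf we do not require $\phi_-(T)\leq B_-$.
\end{Definition}

The exception at the leaves is needed in Section \ref{sec:rounding}. The next statement shows that it does no harm.

\begin{Corollary}\label{cor:merge}
If $T_L$ and $T_R$ obey the two parts of a splitting of $B$, then they have a merge that obeys $B$.
\end{Corollary}

\begin{proof}
Let $p$ and $q$ be the two profiles. We check that $(p,q)$ fits into $B$. This is immediate, except for the inequalities involving $p_-$ when $L$ is a leaf, and symmetrically for $R$. If $L$ is a leaf, then $p_-=p_{12}+a_3$. Now $\Delta_-\geq0$ follows from line 5 of Table \ref{tab:main} and $b_2\leq q_{23}$. Line 2 follows from line 7 and $q_{12}\leq q_+$. Line 4 follows from line 5, $\Delta'_{13}\geq0$ and $q_-\leq q_{13}+q_{23}$.
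\end{proof}

If $T$ is any merge of $T_L$ and $T_R$, then
\begin{equation}\label{eq:laplace}
[T_L][T_R]=[T]^\tp+\sum\pm[U]^\tp,
\end{equation}
where each $U$ has the same profile as $T$ and a smaller leading monomial. To see this, take the Laplace expansion of each minor whose matching is broken, along the row sets of its pieces. Then join the factors of each term in the same pattern as in $T$.

\subsection{Top parts of polynomials}

The same eighteen inequalities govern polynomials. For a finite dimensional subspace $V\subset t\K[t]^3$, let $\deg_V f$ be the degree in $t$ of $f$ after an independent generic element of $V$ has been added to each column. Since $f$ is homogeneous in each row, this degree does not change when the three coordinates of $V$ are rescaled. Put
\begin{gather*}
V_{12}=\langle(t,t,0)\rangle,\quad V_{13}=\langle(t,0,t)\rangle,\quad V_{23}=\langle(0,t,t)\rangle,\\
V_+=\langle(t,t,t)\rangle,\quad V_-=\langle(t,-t,0),(0,t,-t)\rangle,
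\end{gather*}
and write $\nu_i=\deg_{V_i}$. For a fixed row content, let $F_N(B)$ be the space of all $f\in\K[X_N]$ with $\nu_i(f)\leq B_i$ for all five indices $i$. The perturbation of $X_N$ has rank at most two for $V_-$, and rank one in the other cases. Hence $\nu_i([T])\leq\phi_i(T)$. Equality holds at a leaf, where $[T]$ is a monomial.

\begin{Lemma}\label{lem:algebra}
If $f\in F_N(B)$, then $f^\tp$ lies in the sum of the spaces $F_L(B^L)\otimes F_R(B^R)$ over all splittings of $B$, taken for the row contents $a,b$ of $f^\tp$.
\end{Lemma}

\begin{proof}
Write $g=f^\tp$. Let $\deg_{V,V'}g$ be the degree in $t$ when the columns in $L$ are perturbed by $V$ and those in $R$ by $V'$. Expand $g$ in tensors $h\otimes h'$ of bases adapted to the filtrations $\deg_V$ and $\deg_{V'}$. Leading coefficients of basis elements of equal degree are linearly independent. After rescaling the generic perturbations in $L$ by a new variable, we see that for $V=V_i$ and $V'=V_j$,
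\begin{equation}\label{eq:max}
\deg_{V,V'}g=\max\,(\deg_Vh+\deg_{V'}h'),
\end{equation}
where the maximum is over the tensors that occur in $g$. The same holds for all subspaces $V,V'$ of $t\K^3$.

Let $V^r$ be obtained from $V$ by multiplying the $r$-th coordinate by $t$ and adjoining $te_r$. Set the original entries of row $r$ equal to zero and factor out $t$. This shows that replacing $V$ by $V^r$ raises $\deg_{V,V'}g$ by at least $a_r$. Replacing $V'$ by $(V')^r$ raises it by at least $b_r$.

We bound these degrees by specialization. Let $\tau$ be a new variable, and put $\lambda=\tau^e$ with $e>1+\deg f$. Let $D=\diag(\lambda\tau,\tau,1)$. After division by a power of $\tau$, the polynomial $f(X_L,DX_R)$ reduces to $g$ at $\tau=0$.

Let $W$ be the $\K(\tau)$-space of vector-valued functions of $s$ in one line of Table \ref{tab:main}. Add elements of $W$ to the columns of $(X_L,DX_R)$ and evaluate $f$. At each pole, the residues of $W$ span a rescaling of one of the spaces $t^{-1}V_i$. So $f$ has a pole of order at most $B_i$ there. The sum of these bounds is the right hand side of the inequality in that line.

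Now let $\tau\to0$ and put $t=1/s$. Let $W_L$ and $W_R$ be the limits of the spaces $W$ and $D^{-1}W$. All poles move to $s=0$, so clearing denominators shows that $\deg_{W_L,W_R}g$ is at most the same right hand side.

The limits are listed in the table, up to signs of the coordinates. To compute them, one rescales each generator. If two generators have the same limit, one cancels their dominant coordinates, using $\frac1{s-c}-\frac1s=\frac{c}{s(s-c)}$. We carry this out in the two lines where cancellation occurs on both sides, numbering the generators $w_1,w_2,\dots$ as in the table. In line 4,
\begin{align*}
w_3&\to(0,0,t),&\tfrac1\tau(w_3-w_1)&\to(0,-t,t^2),&\tfrac1\tau(w_3-w_2)&\to(-t,0,t^2),\\
\tau D^{-1}w_3&\to(t,0,0),&D^{-1}(w_3-w_1)&\to(t^2,-t,0),&D^{-1}(w_3-\tfrac\lambda\tau w_2)&\to(t^2,0,t).
\end{align*}
In line 8,
\begin{align*}
w_1&\to(0,0,t),&\tfrac1\tau(w_2-w_1)&\to(t,-t,t^2),\\
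\lambda D^{-1}w_2&\to(t,0,0),&D^{-1}(w_1-\tfrac\lambda\tau w_2)&\to(-t^2,t,t).
\end{align*}
In lines 2, 3, 6 and 7 the only combination needed is $w_2-w_1$. In lines 1 and 5 none is needed.

The same argument applies to $W=V_i$, with $t=1/s$. Here $W_L=V_i$, and $W_R$ is a coordinate subspace that contributes exactly $\beta_i$ to the degree. It also applies to $W=DV_i$, where $W_R=V_i$ and $W_L$ contributes $\beta'_i$. Therefore $g\in E\otimes E'$, where $E=F_L(B-\beta)$ and $E'=F_R(B-\beta')$.

For $h\in E$ and $h'\in E'$, define $\Delta$ and $\Delta'$ using $p_i=\nu_i(h)$ and $q_i=\nu_i(h')$. The functions
\[
\xi=\min(\Delta_{23},\Delta_-),\quad\eta=\min(\Delta_{12},\Delta_+),\quad
\xi'=\min(\Delta'_{12},\Delta'_-),\quad\eta'=\min(\Delta'_{23},\Delta'_+)
\]
define filtrations of $E$ and $E'$. Any two filtrations of a vector space have a common adapted basis. Take bases adapted to $\nu_{23},\nu_-$ on $E$ and to $\nu_{12},\nu_-$ on $E'$. By \eqref{eq:max}, every tensor occurring in $g$ satisfies lines 1--4. So $g$ is in the span of the tensors with $\xi+\xi'\geq\kappa$. In the same way, lines 5--8 put $g$ in the span of the tensors with $\eta+\eta'\geq\kappa'$. Finally, take bases adapted to $\xi,\eta$ on $E$ and to $\xi',\eta'$ on $E'$. Every tensor occurring in $g$ now satisfies both conditions, so it belongs to a splitting.
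\end{proof}

\begin{Corollary}\label{cor:span}
Every $f\in F_N(B)$ is a linear combination of products $[T]$ with $T$ obeying $B$. If $N$ is internal, we may require that the pair $(b_1,b_2)$ of each $T$ is lexicographically at least that of $f^\tp$.
\end{Corollary}

\begin{proof}
This is clear at a leaf. At an internal node, Lemma \ref{lem:algebra} and induction express $f^\tp$ in terms of products $[T_L][T_R]$ that obey splittings of $B$. By Corollary \ref{cor:merge} and \eqref{eq:laplace}, we get $f^\tp=\sum c_T[T]^\tp$ with each $T$ obeying $B$. Replace $f$ by $f-\sum c_T[T]$ and repeat.
\end{proof}

Let $T$ and $T'$ be tableaux on a node that have the same content and obey $B$. We write $T\sim_BT'$ if $[T]-[T']$ is a linear combination of products $[U]$, where $U$ obeys $B$, has the same row content as $T$, and has a smaller leading monomial. This is an equivalence relation.

\begin{Proposition}\label{prop:equivalent}
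Let $(B^L,B^R)$ be a splitting of $B$, and suppose that $T_L\sim_{B^L}T'_L$ and $T_R\sim_{B^R}T'_R$. Let $T$ be a merge of $T_L,T_R$ and let $T'$ be a merge of $T'_L,T'_R$, both obeying $B$. Then $T\sim_BT'$.
\end{Proposition}

\begin{proof}
The difference $[T_L][T_R]-[T'_L][T'_R]$ is a combination of products $[U_L][U_R]$ that obey the splitting and have smaller leading monomials. By Corollary \ref{cor:merge} and \eqref{eq:laplace},
\[
[T]^\tp-[T']^\tp=\sum c_U[U]^\tp,
\]
where each $U$ obeys $B$ and has a smaller leading monomial than $T$. The polynomial $[T]-[T']-\sum c_U[U]$ lies in $F_N(B)$, and all its terms have a larger pair $(b_1,b_2)$ than $T$. Apply Corollary \ref{cor:span} to it.
\end{proof}

\section{Rounding fractional tableaux}\label{sec:rounding}

Proposition \ref{prop:equivalent} compares tableaux that obey a common splitting. Two tableaux of the same content need not have one. We join them by a segment of fractional tableaux, add a fractional colouring of $\one$, and round each point of the resulting segment to an equivalence class of tableaux. This class will turn out to be constant.

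For a node $N$ with $r$ leaves, put
\[
h^N=(r+2,\ r+2,\ r+2,\ r+3,\ 2r+3).
\]
This vector satisfies \eqref{eq:relation} and is invariant under renaming the rows. At the root we write $h$ for it, so that $h_+=n$.

Fix a nonnegative integer matrix $\alpha$ and a fractional tableau $\Theta$ of content $\alpha+\one$. Put $\psi^N=\phi(\Theta|_N)-h^N$. In this section the row contents $a,b$ at a node are those of $\alpha$.

\begin{Lemma}\label{lem:spare}
At every internal node, $(\psi^L,\psi^R)$ fits into $\psi^N$. Moreover, \eqref{eq:two} and \eqref{eq:three} hold with $\kappa+1$ and $\kappa'+1$ in place of $\kappa$ and $\kappa'$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:restrict} to $\Theta|_N$. Then subtract $\one$ from the content, and subtract $h^L,h^R,h^N$ from the profiles. Since $h^N-h^L=|R|\,(1,1,1,1,2)$, the vector $\Delta$ does not change. The same is true of $\Delta'$. On the other hand, $\kappa$ drops by $h^N_{12}+h^N_{23}-h^N_+-|N|=1$, and $\kappa'$ drops by $h^N_{12}+h^N_{23}-h^N_-=1$.
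\end{proof}

\begin{Definition}
A bound $B$ is \emph{admissible} at $N$ if $B_i>\psi^N_i$ for all five indices. A splitting is admissible if both of its parts are. For an admissible $B$, we define the \emph{roundings} of $\Theta$ for $(N,B)$ recursively. At a leaf, the only rounding is the unique tableau whose content is that column of $\alpha$. At an internal node, a rounding is any merge, obeying $B$, of roundings for $(L,B^L)$ and $(R,B^R)$, where $(B^L,B^R)$ is an admissible splitting.
\end{Definition}

At a leaf, $\psi^N$ is the profile of the unique tableau minus $(1,1,1,1,2)$. So this tableau obeys every admissible bound, thanks to the exception made for $\phi_-$. Hence every rounding for $(N,B)$ obeys $B$.

\begin{Lemma}\label{lem:round}
Let $B$ be admissible at $N$.
\begin{enumerate}
\item A rounding for $(N,B)$ exists.
\item A rounding for $(N,B)$ is a rounding for $(N,B')$ for every bound $B'\geq B$.
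\item Any two roundings for $(N,B)$ are equivalent under $\sim_B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The statements are clear at a leaf, and we argue by induction on the tree.

(1) Form $\Delta,\Delta',\kappa,\kappa'$ from $B$, $p=\psi^L$ and $q=\psi^R$. We have $B>\psi^N$, and the right hand sides in Table \ref{tab:main} are sums of entries of $B$. So Lemma \ref{lem:spare} shows that $\Delta,\Delta'>0$, and that the left hand sides of \eqref{eq:two} and \eqref{eq:three} exceed $\kappa+1$ and $\kappa'+1$. Let $\xi,\xi',\eta,\eta'$ be the largest integers strictly below the four minima in \eqref{eq:two} and \eqref{eq:three}. They are nonnegative, and they satisfy $\xi+\xi'>\kappa-1$ and $\eta+\eta'>\kappa'-1$. Since $\kappa$ and $\kappa'$ are integers, we obtain an admissible splitting. We call it the \emph{least} one, because its parts are bounded above by the parts of every admissible splitting. Now use induction and Corollary \ref{cor:merge}.

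(2) The difference $B'-B$ is a sum of vectors $e_{rr'}+e_\pm$, so we may assume that it is one of them. Adding $e_{13}+e_\pm$ raises neither $\kappa$ nor $\kappa'$. Adding $e_{23}+e_-$ or $e_{12}+e_-$ raises only $\kappa$, by one, and we compensate by raising $\xi$ or $\xi'$, respectively. Adding $e_{12}+e_+$ or $e_{23}+e_+$ raises only $\kappa'$, by one, and we raise $\eta$ or $\eta'$, respectively. In each case a splitting of $B$ gives a splitting of $B'$ whose parts are at least as large. The claim follows by induction.

(3) Fix roundings $T^*_L,T^*_R$ for the least splitting, and a merge $T^*$ of them obeying $B$. Let $T$ be a merge, obeying $B$, of roundings $T_L,T_R$ for an admissible splitting $(B^L,B^R)$. By (2), $T^*_L$ and $T^*_R$ are roundings for this splitting too. By induction $T_L\sim_{B^L}T^*_L$ and $T_R\sim_{B^R}T^*_R$. Proposition \ref{prop:equivalent} gives $T\sim_BT^*$.
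\end{proof}

\begin{Proposition}\label{prop:key}
Let $\Omega$ be a fractional tableau of content $\one$, put $\eps=h-\phi(\Omega)$, and let $B$ be a bound. All inequalities below are coordinatewise.
\begin{enumerate}
\item If an integer matrix $\alpha$ is the content of a fractional tableau with profile strictly less than $B+\eps$, then it is the content of a tableau obeying $B$.
\item If two tableaux $T,T'$ have the same content and have profiles strictly less than $B+\eps$, then they obey $B$ and $T\sim_BT'$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For (1), add $\Omega$ to the given fractional tableau. Then $B$ is admissible at the root, and Lemma \ref{lem:round} applies.

For (2), put $\omega^N=\phi(\Omega|_N)-h^N$. We claim that $\omega^N_i\geq-1$, unless $N$ is a leaf and $i$ is the index $-$. At a leaf $\omega^N=-(1,1,1,1,2)$. At an internal node, apply Lemma \ref{lem:spare} with $\alpha=0$. It gives $\omega^N\geq\omega^L$, and line 5 of Table \ref{tab:main} gives $\omega^N_-\geq\omega^L_{12}+\omega^R_{23}+1$. The claim follows by induction.

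Consider $\Theta=T+\Omega$. By the claim and by integrality, $T|_N$ obeys every bound that is admissible at $N$. Also $T|_N$ is a merge of $T|_L$ and $T|_R$, and admissible splittings exist. Therefore $T$ is a rounding of $T+\Omega$ for $([m],B)$. In the same way, $T'$ is a rounding of $T'+\Omega$.

For $0\leq\theta\leq1$, put $\Theta_\theta=(1-\theta)T+\theta T'+\Omega$. The bound $B$ is admissible at the root for each $\Theta_\theta$. By Lemma \ref{lem:round}, the roundings of $\Theta_\theta$ lie in a single class of $\sim_B$. A rounding depends on $\theta$ only through finitely many strict inequalities, so it remains a rounding for all nearby values of $\theta$. The class is thus locally constant on $[0,1]$, and hence constant.
\end{proof}

\section{The linear program and column orders}\label{sec:lp}

Call a real vector $\eps$ satisfying \eqref{eq:relation} \emph{attainable} at $N$ if some fractional tableau covers each cell of $X_N$ exactly once and has profile at most $h^N-\eps$. At a leaf this means that $\eps\leq(1,1,1,1,2)$. The largest attainable value of $\eps_+$ at the root is $n-\chi^*(\Lambda)$.

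\begin{Lemma}\label{lem:lp}
A vector $\eps$ is attainable at $N=L\sqcup R$ if and only if there are vectors $\eps^L,\eps^R\geq\eps$, attainable at $L$ and $R$, such that
\begin{align*}
\min(\eps^L_{23}-\eps_{23},\,\eps^L_--\eps_-)+\min(\eps^R_{12}-\eps_{12},\,\eps^R_--\eps_-)&\geq1+\eps_+-\eps_{12}-\eps_{23},\\
\min(\eps^L_{12}-\eps_{12},\,\eps^L_+-\eps_+)+\min(\eps^R_{23}-\eps_{23},\,\eps^R_+-\eps_+)&\geq1+\eps_--\eps_{12}-\eps_{23}.
\end{align*}
\end{Lemma}

\begin{proof}
By the computation in Lemma \ref{lem:spare}, these conditions say that $(h^L-\eps^L,h^R-\eps^R)$ fits into $h^N-\eps$ for the content $\one$. They are necessary by Lemma \ref{lem:restrict}. They are sufficient because Lemma \ref{lem:merge} extends to fractional tableaux: its hypothesis defines a rational polyhedral cone, and its conclusion is preserved by nonnegative combinations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
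By Lemma \ref{lem:easy} it remains to prove that (d) implies (a). Choose a fractional tableau $\Omega$ of content $\one$ and weight less than $n$. Then $\eps=h-\phi(\Omega)$ has $\eps_+>0$. Given $d$, take $B=(C,C,C,d,3C-d)$ for a large integer $C$. Every fractional tableau of weight at most $d$ has profile strictly less than $B+\eps$. Every tableau obeying $B$ has at most $d$ matchings. The first part of Proposition \ref{prop:key} now gives normality. The second part and Lemma \ref{lem:criterion} show that $\Lambda$ is toric.

Lemma \ref{lem:lp} expresses $n-\chi^*(\Lambda)$ as the value of a linear program with five variables, one equation and at most eighteen inequalities for each node.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:column}]
The assertions depend only on the leading terms of the minors. So we may use the order of Section \ref{sec:separable} for the tree in Example \ref{ex:caterpillar}. Put $c=(1,1,1,1,2)$, a vector that is invariant under renaming the rows. For $0<\delta\leq1$, the choice $\eps^L=2\delta c$, $\eps^R=c$, $\eps=\delta c$ satisfies the inequalities of Lemma \ref{lem:lp}. By induction, $2^{1-m}c$ is attainable at the root. In particular $\chi^*\leq n-2^{1-m}$, and the pointed matching field is normal toric.

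All five entries of $2^{1-m}c$ are positive. So Proposition \ref{prop:key} applies to every bound $B$ and to all profiles at most $B$. Fix a row content $d_1\geq d_2\geq d_3$, and take $B=(d_1,d_1,d_2,d_1,d_1+d_2)$. A fractional tableau of this row content has profile at most $B$ if and only if each of its matchings has row set $1$, $12$ or $123$. The corresponding minors are the Pl\"ucker forms of $\mathrm{Fl}(1,2,3;m)$. As above, Proposition \ref{prop:key} shows that they are a Khovanskii basis with normal initial algebra. The case $d_1=d_2=d_3$ gives the statement for $\Gr(3,m)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Let $m=n-3$. There are $6\cdot4^{m-2}$ labellings of the tree in Example \ref{ex:caterpillar} in which consecutive labels have different middle rows. For columns $i<j$, the leading terms of the $2\times2$ minors on $\{i,j\}$ determine the label of $[j]$. Colour the pair $\{i,j\}$ by the middle row of this label. For $j\geq3$, column $j$ is the only element of $[j]$ whose pairs in $[j]$ all have the same colour. So the matching field determines the order of the columns, up to exchanging the first two. An orbit of $S_3\times S_n$ therefore contains at most $12$ of these labellings.
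\end{proof}

\begin{Example}[A separable matching field that is not toric]
Take $m=5$ and the labelled tree
\[
\begin{array}{ll@{\qquad}ll}
L=\{1\}\sqcup\{2\}:&(2,1,3),&N=L\sqcup R:&(1,2,3),\\
R=\{3\}\sqcup\{4\}:&(1,3,2),&N\sqcup\{5\}:&(2,1,3).
\end{array}
\]
Lemma \ref{lem:lp} gives $\eps^L_++\eps^L_{23}\leq1$ and $\eps^R_++\eps^R_{12}\leq1$. At $N$ it gives
\[
\eps^N_+\leq\eps^L_{23}+\eps^R_{12}-1\qquad\text{and}\qquad\eps^N_++\eps^N_{13}\leq\eps^L_++\eps^R_+-1.
\]
Hence $2\eps^N_++\eps^N_{13}\leq0$. At the root $\eps_+\leq\min(\eps^N_+,\eps^N_{13})\leq0$, so $\chi^*\geq8$. The eight columns of the following array are matchings, where an entry $j$ in row $r$ stands for the cell $(r,j)$:
\[
\begin{array}{cccccccc}
1&3&\cdot&2&5&4&\cdot&\cdot\\
4&\cdot&1&3&2&\cdot&5&\cdot\\
3&4&2&\cdot&\cdot&5&\cdot&1
\end{array}
\]
So $\chi^*=\chi=8$. By Theorem \ref{thm:necessary}, this matching field does not give a toric degeneration of $\Gr(3,8)$.
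\end{Example}

\begin{Remark}
Under the conditions of Theorem \ref{thm:main}, the initial algebra is a Cohen--Macaulay domain with the Hilbert series of $\Gr(3,n)$. It is therefore Gorenstein by \cite{Sta}, and $n\Pi_\Lambda-\one$ is a reflexive polytope. Transposing $X$ gives the corresponding results for $\Gr(n-3,n)$.
\end{Remark}

\begin{Remark}\label{rem:open}
We conjecture that a pointed coherent $3\times n$ matching field is normal toric if and only if it is non-hexagonal and $\chi^*(\Lambda)<n$. Both conditions are necessary, by \cite{MS} and Theorem \ref{thm:necessary}. Example \ref{ex:four} shows that the second does not imply the first. We have proved sufficiency only for separable matching fields.
\end{Remark}

\end{document}
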